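\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\S{\mathcal S}

\begin{document}
\title{Poltoratski's theorem for singular integrals in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poltoratski's theorem states that the ratio of the Cauchy transforms of two measures tends to their Radon--Nikodym derivative almost everywhere on the singular part. We prove that its analogue for the Riesz transforms is false in every dimension $n\ge2$. We also prove that the theorem holds for every Calder\'on--Zygmund operator, in any dimension, up to a logarithmic factor with any exponent $\gamma>1/2$. The number $1/2$ is sharp.
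\end{abstract}
\maketitle

\section{Introduction}

For a finite real measure $\sigma$ on $\R^n$ consider the Stein--Weiss system of conjugate harmonic functions
\begin{equation*}
F_\sigma(x,y)=\big(Q_y\sigma(x),P_y\sigma(x)\big)=c_n\int_{\R^n}\frac{(x-t,\,y)}{(|x-t|^2+y^2)^{(n+1)/2}}\,d\sigma(t),\quad y>0,
\end{equation*}
where $c_n=\Gamma(\frac{n+1}2)\pi^{-(n+1)/2}$. Here $P_y\sigma$ is the Poisson integral of $\sigma$, and $Q_y\sigma$ is the Poisson integral of its vector Riesz transform. Throughout the paper $\mu$ is a finite positive measure, $\mu_s$ is its singular part, $\nu$ is a finite real measure, and $f=d\nu/d\mu$ is the density of the $\mu$-absolutely continuous part of $\nu$.

In 1959 Doob \cite{Doob} extended Fatou's theorem to ratios, proving that $P_y\nu/P_y\mu\to f$ at $\mu$-almost every point. For $n=1$ the vector $F_\sigma$ is the Cauchy transform of $\sigma$. Ratios of Cauchy transforms appeared in 1972 in the work of Clark \cite{Cl} on rank one perturbations. Their kernel is neither positive nor integrable, so differentiation theorems do not control them. Nevertheless, in 1993 Poltoratski \cite{Po1} proved that for $n=1$
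\begin{equation}\label{pol}
|F_\nu(x,y)-f(x)F_\mu(x,y)|=o\big(|F_\mu(x,y)|\big),\quad y\to0,\quad\text{for $\mu_s$-a.e. }x.
\end{equation}
This theorem became a basic tool in the theory of model spaces and of singular spectra. Jak\v si\'c and Last \cite{JL} found a short proof, and Kapustin and Poltoratski \cite{KP} considered vector-valued functions. Poltoratski \cite{Po2} also showed that the corresponding maximal operator is bounded on $L^p(\mu)$ for $1<p<2$ and has weak type $(2,2)$.

All these results use the fact that a ratio of Cauchy transforms is analytic. This leaves the question of whether \eqref{pol} is a property of singular integrals, and in the first place whether it holds for $n\ge2$. We know of no earlier work that decides it. The answer turns out to be negative.

\begin{theorem}\label{T1}
For every $n\ge2$ there are $\gamma>0$ and mutually singular probability measures $\mu=\mu_s$ and $\nu$ on $\R^n$ with the following property. For $\mu$-a.e. $x$ there is a sequence $y_i\to0$ such that
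\begin{equation}\label{fail}
|F_\mu(x,y_i)|\to\infty,\qquad
\frac{|F_\nu(x,y_i)|}{|F_\mu(x,y_i)|\log^\gamma|F_\mu(x,y_i)|}\to\infty .
\end{equation}
Moreover, one can take $\gamma\ge\frac12-\frac{C}{\log n}$, where $C$ is an absolute constant.
\end{theorem}

\begin{remark}
The theorem of \cite{Po2} has no analogue either. Let $\sigma=\mu+\nu$ and choose a compact set $B$ with $\mu(B)>0=\nu(B)$. If $O\supset B$ is open, then $\nu|_O=g\sigma$ for an indicator function $g$, and $\|g\|_{L^p(\sigma)}$ can be made arbitrarily small. By \eqref{fail} we have $\limsup_{y\to0}|F_{g\sigma}|/|F_\sigma|\ge1$ at $\mu$-a.e. point of $B$. So \eqref{pol} fails even for indicator densities, and the operator $g\mapsto\sup_y|F_{g\sigma}|/|F_\sigma|$ is not of weak type $(p,p)$ for any $p<\infty$.
\end{remark}

Our second result shows that the failure is never more than logarithmic, and that this has nothing to do with harmonic functions.

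\begin{definition}
An operator $T$ bounded on $L^2(\R^n)$ is a Calder\'on--Zygmund operator if it is associated with a kernel $k$ such that $|k(x,t)|\le C|x-t|^{-n}$ and, for some $0<\delta\le1$,
\begin{equation*}
|k(x,t)-k(x',t)|+|k(t,x)-k(t,x')|\le\frac{C|x-x'|^\delta}{|x-t|^{n+\delta}}\quad\text{if } 2|x-x'|\le|x-t|.
\end{equation*}
For a finite measure $\sigma$ we set
\begin{equation*}
T_y\sigma(x)=\int_{|x-t|>y}k(x,t)\,d\sigma(t),\qquad
D_y\sigma(x)=\int\frac{y^\delta\,d|\sigma|(t)}{(y+|x-t|)^{n+\delta}} .
\end{equation*}
\end{definition}

Note that $D_y\mu(x)\to\infty$ as $y\to0$ for $\mu_s$-a.e. $x$. If $\delta=1$, then $D_y\mu$ is comparable to $P_y\mu$.

\begin{theorem}\label{T2}
Let $T$ be a Calder\'on--Zygmund operator on $\R^n$, $n\ge1$, and let $\gamma>1/2$. Then for any $\mu$ and $\nu$, at $\mu_s$-a.e. point we have
\begin{equation}\label{main}
|T_y\nu-f\cdot T_y\mu|=o\big(|T_y\mu|+D_y\mu\cdot\log^\gamma D_y\mu\big),\quad y\to0.
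\end{equation}
If $n\ge2$ and $T$ is the first Riesz transform, then this statement is false for every $\gamma<1/2$.
\end{theorem}

No doubling or growth condition is imposed on the measures, and $T$ need not be bounded on $L^2(\mu)$.

Let $\gamma(n)$ be the infimum of the numbers $\gamma\ge0$ such that, for all $\mu$ and $\nu$ on $\R^n$,
\begin{equation}\label{log}
|F_\nu-f\cdot F_\mu|=o\big(|F_\mu|\log^\gamma|F_\mu|\big),\quad y\to0,\quad\mu_s\text{-a.e.}
\end{equation}
Poltoratski's theorem gives $\gamma(1)=0$. The two theorems above yield

\begin{theorem}\label{T3}
If $n\ge2$, then $0<\gamma(n)\le1/2$. Moreover, $\gamma(n)=1/2-O(1/\log n)$.
\end{theorem}

We do not determine $\gamma(n)$ for a fixed $n\ge2$, nor do we decide the case $\gamma=1/2$ of Theorem \ref{T2}.

The proof of Theorem \ref{T1} rests on the function $u/(u^2+|v|^2)$ of a Poisson integral $u$ and its conjugate $v$. It is harmonic when $n=1$, while for $n\ge2$ its mean can be increased. The plan of violating a planar mean value property and then iterating the violation goes back to Wolff \cite{Wo}. We obtain the violation from three resonant waves, in the manner of \v Sver\'ak \cite{Sv}, and we realize the iteration by rapid oscillation, as in Bourgain \cite{Bo}. The proof of Theorem \ref{T2} uses stopping cubes, the weak type inequality for maximal truncations, and the random grids of Nazarov, Treil and Volberg \cite{NTV}.

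\section{Joint distributions of a function and its Riesz transforms}\label{S2}

We equip $\T^n=(\R/2\pi\Z)^n$ with the normalized Lebesgue measure. Both on $\T^n$ and on $\R^n$, the letter $R$ denotes the vector Riesz transform. Its multiplier is $-i\xi/|\xi|$, and it annihilates constants. A \emph{density} is a strictly positive trigonometric polynomial on $\T^n$ with mean $1$.

\begin{definition}
A random vector $(V,U)\in\R^n\times[0,\infty)$ is said to be admissible if its law is a weak limit of laws of vectors $(R\rho,\rho)$, where $\rho$ is a density.
\end{definition}

Weak limits of admissible laws are admissible. Using Fej\'er means, we see that $(R\rho,\rho)$ is admissible for every nonnegative $\rho\in L^2(\T^n)$ with mean $1$.

\begin{lemma}\label{L1}
The vector $(V+UV',UU')$ is admissible in each of the following cases:
\begin{enumerate}
\item[a)] $(V,U)=(R\rho,\rho)$ for a density $\rho$, and the conditional laws of $(V',U')$ given $(V,U)$ are admissible;
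\item[b)] $(V,U)$ and $(V',U')$ are admissible and independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Case b) follows from a) by passing to the limit in $\rho$. In case a) the conditional law is a measurable map from $\T^n$ to a separable metric space, in which the laws coming from densities are dense. Approximating this map pointwise, we may suppose that there are a finite measurable partition $\{A_j\}$ of $\T^n$ and densities $\rho_j$ such that on $A_j$ the conditional law is that of $(R\rho_j,\rho_j)$. Put
\begin{equation*}
h_N(t)=\sum_j\rho(t)1_{A_j}(t)\rho_j(Nt).
\end{equation*}
For $g\in L^2$ and $m\in\Z^n\setminus\{0\}$, Parseval's identity and dominated convergence give
\begin{equation*}
\Big\|R(ge^{iNm\cdot t})+i\frac{m}{|m|}\,ge^{iNm\cdot t}\Big\|_2\to0,\quad N\to\infty.
\end{equation*}
Hence
\begin{equation*}
Rh_N-R\rho-\sum_j\rho1_{A_j}\cdot(R\rho_j)(N\,\cdot)\to0\quad\text{in }L^2.
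\end{equation*}
By the Riemann--Lebesgue lemma, $\int G(t,Nt)\,dt\to\iint G(t,t')\,dt\,dt'$ for every bounded measurable $G$ that is continuous in $t'$. Therefore $(Rh_N,h_N)$ tends in law to $(V+UV',UU')$, and $\int h_N\to1$. It remains to divide $h_N$ by its mean.
\end{proof}

\begin{definition}
Let $0<s<1$. An admissible vector $(V,U)$ is called an $s$-descent if $V=0$ a.s. on $\{U>0\}$ and
\begin{equation*}
\E U=1,\qquad\E\big[U^{3/2}+U^{-1};\,U>0\big]<\infty,\qquad\E\big[U^{-s};\,U>0\big]>1.
\end{equation*}
\end{definition}

For $z=(v,u)$ with $u>0$, and for $0<s\le1$, denote
\begin{equation*}
\Phi_s(z)=|z|^{-s}\,\frac{\sin\big(s\arcsin(u/|z|)\big)}{\sin(\pi s/2)}.
\end{equation*}
Then $\Phi_1(z)=u/|z|^2$, and the concavity of the sine gives
\begin{equation}\label{phi}
\Phi_s(z)\ge\frac2\pi\cdot\frac{u}{|z|^{1+s}}.
\end{equation}

\begin{lemma}\label{L2}
If $0<s<1$ and $\int\Phi_s(R\rho,\rho)>1$ for some density $\rho$, then an $s$-descent exists.
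\end{lemma}

\begin{proof}
Let $a>0$ and let $\omega$ be a unit vector. Take a conformal map $h$ of the unit disc onto the quadrant $\{\operatorname{Re}w>0,\ \operatorname{Im}w>0\}$ with $h(0)=1+ia$. For $r<1$ and $m\in\Z^n\setminus\{0\}$, the function $\operatorname{Re}h(re^{im\cdot t})$ is positive and has mean $1$. Its Riesz transform is
\begin{equation*}
\big(\operatorname{Im}h(re^{im\cdot t})-a\big)\,m/|m|.
\end{equation*}
Letting $r\to1$ and $m/|m|\to\omega$, we see that the boundary values of $h$ define an admissible vector
\begin{equation*}
(V',U')=\big((\operatorname{Im}h-a)\,\omega,\ \operatorname{Re}h\big).
\end{equation*}
Almost all boundary values lie on the coordinate axes, so $V'=-a\omega$ on $\{U'>0\}$.

The functions $h$ and $1/h$ take values in quadrants, and so they belong to $H^p$ for all $p<2$. Thus $\E U'=1$, and $\E U'^{3/2}$ is bounded when $a$ is bounded. For $0<\tau\le1$ the harmonic function
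\begin{equation*}
\operatorname{Im}\big(e^{i\pi\tau/2}h^{-\tau}\big)=|h|^{-\tau}\sin\big(\tau(\pi/2-\arg h)\big)
\end{equation*}
has boundary values $\sin(\pi\tau/2)\,U'^{-\tau}1_{\{U'>0\}}$. The mean value property gives
\begin{equation}\label{mean}
\E\big[U'^{-\tau};\,U'>0\big]=\Phi_\tau(a\omega,1).
\end{equation}

Now, given $(R\rho,\rho)=(v,u)$, take this vector with $a=|v|/u$ and $\omega=v/|v|$. If $v=0$, take $(V',U')=(0,1)$. By Lemma \ref{L1} the vector $(V,U)=(v+uV',uU')$ is admissible. It satisfies $V=0$ on $\{U>0\}$, $\E U=1$ and $\E U^{3/2}<\infty$. By \eqref{mean} and homogeneity,
\begin{equation*}
\E\big[U^{-\tau};\,U>0\big]=\int\Phi_\tau(R\rho,\rho).
\end{equation*}
This is finite for $\tau=1$ and greater than $1$ for $\tau=s$.
\end{proof}

\begin{lemma}\label{L3}
If $n\ge2$, then an $s$-descent exists for some $0<s<1$.
\end{lemma}

\begin{proof}
Let $\varphi=\cos t_1+\cos t_2+\cos(t_1+t_2)$. Then
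\begin{equation*}
|R\varphi|^2=\sin^2t_1+\sin^2t_2+\sin^2(t_1+t_2)+\sqrt2\,\sin(t_1+t_2)(\sin t_1+\sin t_2),
\end{equation*}
and so
\begin{equation*}
\int\varphi^2=\int|R\varphi|^2,\qquad\int\varphi^3=\frac32,\qquad\int\varphi|R\varphi|^2=\frac1{\sqrt2}.
\end{equation*}
For $\rho=1+\varepsilon\varphi$ we have, uniformly on $\T^n$,
\begin{equation*}
\Phi_1(R\rho,\rho)=1-\varepsilon\varphi+\varepsilon^2\big(\varphi^2-|R\varphi|^2\big)+\varepsilon^3\big(3\varphi|R\varphi|^2-\varphi^3\big)+O(\varepsilon^4).
\end{equation*}
Hence
\begin{equation*}
\int\Phi_1(R\rho,\rho)=1+\tfrac32(\sqrt2-1)\varepsilon^3+O(\varepsilon^4)>1
\end{equation*}
for a small $\varepsilon>0$. By continuity the same inequality holds for $\Phi_s$ with $s<1$ close to $1$. So Lemma \ref{L2} applies.
\end{proof}

\begin{lemma}\label{L4}
There is an absolute constant $C$ such that for all large $n$ an $s$-descent exists with $s=C/\log n$.
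\end{lemma}

\begin{proof}
Let $\mathcal K$ be the kernel of $R$ on $\T^n$. It is odd, and by the Poisson summation formula it differs from $(2\pi)^nc_nt/|t|^{n+1}$ by a bounded function on $[-\pi,\pi]^n$ (see \cite[Ch.~VII]{SW}). Therefore
\begin{equation*}
\lim_{\lambda\to\infty}\lambda\,\big|\{|\mathcal K|>\lambda\}\big|=\kappa,\qquad
\kappa=\frac{\Gamma(\frac{n+1}2)}{\sqrt\pi\,\Gamma(\frac n2+1)}\le n^{-1/2}.
\end{equation*}
Put $\alpha=4\kappa$, which is less than $1/2$ for large $n$. Let $X_1,\dots,X_M$ be independent uniform points of $\T^n$, and let $S(t)=M^{-1}\sum_j\mathcal K(t-X_j)$. We truncate the symmetric summands at height $M\alpha$ and apply Chebyshev's inequality. For each $t$ this gives
\begin{equation*}
\P\big(|S(t)|\ge\alpha\big)\le\frac1{M\alpha^2}\int\min(|\mathcal K|,M\alpha)^2\longrightarrow\frac{2\kappa}{\alpha}=\frac12,\quad M\to\infty.
\end{equation*}
So we can fix $M$ and points $X_j$ for which $|S|<\alpha$ on a set of measure greater than $1/3$.

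The Poisson means of the measure $M^{-1}\sum_j\delta_{X_j}$ tend to $0$ almost everywhere, and their Riesz transforms tend to $S$. Hence there is a density $\rho_0$ with $|(R\rho_0,\rho_0)|<\alpha$ on a set of measure greater than $1/3$. On this set the density $\rho=\alpha+(1-\alpha)\rho_0$ satisfies $\rho\ge\alpha$ and $|(R\rho,\rho)|\le2\alpha$. By \eqref{phi},
\begin{equation*}
\int\Phi_s(R\rho,\rho)\ge\frac{(2\alpha)^{-s}}{3\pi}\ge\frac{(\sqrt n/8)^{s}}{3\pi}.
\end{equation*}
The right side exceeds $1$ for $s=C/\log n$, and we apply Lemma \ref{L2}.
\end{proof}

\section{A pair of Riesz products}\label{S3}

Given densities $p=(p_1,\dots,p_L)$ and $l\le L$, define a function on $(\T^n)^L$ by
\begin{equation*}
Z_l(p)=\Big(\sum_{j\le l}Rp_j(\theta_j)\prod_{i<j}p_i(\theta_i),\ \prod_{j\le l}p_j(\theta_j)\Big).
\end{equation*}
In this section we suppose that an $s$-descent $(V,U)$ exists, and we fix
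\begin{equation}\label{gam}
0<\gamma<\frac1{1+s}-\frac12 .
\end{equation}

\begin{lemma}\label{L5}
For any $A>3$ there are densities $p_1,\dots,p_L$ and $q_1,\dots,q_L$ with the following property. If the $\theta_j$ are independent and have laws $p_j\,d\theta_j$, then with probability greater than $1-1/A$ there is $l\le L$ such that
\begin{equation}\label{block}
|Z_l(p)|>A,\qquad|Z_l(q)|>A\,|Z_l(p)|\log^\gamma|Z_l(p)|.
\end{equation}
\end{lemma}

\begin{proof}
Compose $m$ independent copies of $(V,U)$ by Lemma \ref{L1}. We get an admissible vector $(V^{(m)},W)$ with $W=U_1\cdots U_m$, $\E W=1$, and $V^{(m)}=0$ on $\{W>0\}$. Let $\widetilde W$ have the law of $W$ under the probability measure $W\,d\P$. It is a product of $m$ independent positive factors, whose logarithms have mean
\begin{equation*}
b=\E[U\log U]\in(0,\infty).
\end{equation*}

We first estimate the probability that $\widetilde W$ is small. Put $\lambda=\E[U^{-s};U>0]>1$ and $d\P_s=\lambda^{-1}U^{-s}1_{\{U>0\}}d\P$. The variable $\log U$ is $\P_s$-integrable; denote its mean by $-a$. Jensen's inequality gives $1\ge\lambda\E_sU^s\ge\lambda e^{-sa}$, so $a>0$. Fix $0<c<a$ with $e^{2(1+s)c}<\lambda$, and set $\varepsilon=e^{-(a-c)m}$. By the law of large numbers for the product of the measures $\P_s$, for large $m$ we have
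\begin{equation}\label{dip}
\P(\widetilde W\le\varepsilon)=\lambda^m\,\E_s\big[W^{1+s};\,W\le\varepsilon\big]\ge\tfrac12\lambda^me^{-(1+s)(a+c)m}\ge\varepsilon^{1+s}.
\end{equation}

Using \eqref{gam}, choose $\beta>1+s$ with $1/\beta-1/2>\gamma$. Let $K=\lceil\varepsilon^{-\beta}\rceil$ and $\eta=K^{-1/2}$. For a density $\rho$ and $1\le k\le2K$ define
\begin{equation*}
p_{2k-1}=1,\qquad q_{2k-1}(t)=1+\eta\cos t_1,\qquad p_{2k}=q_{2k}=\rho.
\end{equation*}
Let $(R\rho,\rho)$ tend in law to $(V^{(m)},W)$. Since $\E W=1$, the functions $\rho$ are uniformly integrable. So the law of $(R\rho,\rho)$ under $\rho\,dt$ tends to the law of $(0,\widetilde W)$. Condition \eqref{block} is an open condition on the variables $R\rho(\theta_{2k})$, $\rho(\theta_{2k})$ and $\theta_{2k-1}$. Hence it is enough to show that its probability in the limit model tends to $1$ as $m\to\infty$.

In the limit model $Z_{2k}(p)=(0,u_k)$ and $Z_{2k}(q)=(w_ke_1,\,r_ku_k)$, where $w_0=0$ and
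\begin{equation*}
u_k=\prod_{j\le k}\widetilde W_j,\qquad r_k=\prod_{j\le k}(1+\eta\cos\phi_j),\qquad w_k=w_{k-1}+\eta\,r_{k-1}u_{k-1}\sin\phi_k.
\end{equation*}
Here the $\widetilde W_j$ are copies of $\widetilde W$, the angles $\phi_j$ are uniform, and all these variables are independent. With probability tending to $1$ we have
\begin{equation}\label{typ}
\min_{k\le2K}r_k\ge\frac1{\log K},\qquad\frac{bmK}2\le\log u_k\le4bmK\quad(K<k\le2K).
\end{equation}
The first bound follows from Kolmogorov's inequality, since $\log(1+\eta\cos\phi_j)$ has mean and variance $O(1/K)$. The second follows from the strong law of large numbers.

Consider the events
\begin{equation*}
B_k=\big\{|w_k|\ge\tfrac12\eta\,r_{k-1}u_{k-1},\ \widetilde W_k\le\varepsilon\big\}.
\end{equation*}
Each of the inequalities $\pm\sin\phi_k\ge1/2$ has probability $1/3$. So by \eqref{dip} the conditional probability of $B_k$, given the variables with smaller indices, is at least $\varepsilon^{1+s}/3$. The probability that no $B_k$ with $K<k\le2K$ occurs is therefore at most $\exp(-K\varepsilon^{1+s}/3)$, which tends to $0$. If such a $B_k$ occurs together with \eqref{typ}, then
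\begin{equation*}
\frac{|Z_{2k}(q)|}{u_k\log^\gamma u_k}\ge\frac{\eta}{2\varepsilon\,(4bmK)^\gamma\log K}.
\end{equation*}
Since $\eta/\varepsilon\sim K^{1/\beta-1/2}$ and $m=O(\log K)$, the right side tends to infinity. So does the lower bound for $u_k$ in \eqref{typ}. This proves \eqref{block}.
\end{proof}

\begin{lemma}\label{L6}
There are mutually singular probability measures $\mu=\mu_s$ and $\nu$ on $\R^n$ such that \eqref{fail} holds for $\mu$-a.e. $x$.
\end{lemma}

\begin{proof}
Fix a strictly positive Schwartz function $\psi$ with integral $1$ and compactly supported Fourier transform. We shall choose densities $p_j,q_j$ and integers $N_j$, and put
\begin{equation*}
g_j(x)=\psi(x)\prod_{i\le j}p_i(N_ix),\qquad g_j'(x)=\psi(x)\prod_{i\le j}q_i(N_ix).
\end{equation*}

The densities are chosen first, in consecutive blocks. Suppose the first $i-1$ blocks occupy the indices $j\le J$. Take $C_i\ge3$ such that, whatever the $N_j$ are,
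\begin{equation*}
C_i^{-1}\le g_J(x)\le C_i\quad(|x|\le i),\qquad
3+\|R\psi\|_\infty+\sum_{j\le J}\|g_{j-1}\|_\infty\|Rp_j\|_\infty\le C_i,
\end{equation*}
and the same holds for $g'$ and $q$. The $i$-th block consists of the densities given by Lemma \ref{L5} with $A=A_i=2^iC_i^3$, followed by one more pair $(1,q)$. The last density $q$ is taken so concentrated that some trigonometric polynomial $0\le\chi_i\le1$ of the last variable satisfies
\begin{equation*}
\int\chi_i<1/A_i,\qquad\int\chi_iq>1-1/A_i.
\end{equation*}
Let $E_i$ be the set of values of the variables of the block for which \eqref{block} holds with some $l$. It is open. So there is a real trigonometric polynomial $\varphi_i\le1_{E_i}$ in these variables with $\int\varphi_i\prod p_j>1-1/A_i$.

Now choose the $N_j$ by induction, each sufficiently large in terms of the previous ones. We require that the spectra of $g_j$ and $g'_j$ lie in the ball $|\xi|<N_{j+1}/2$. Then $\widehat g_{j'}=\widehat g_j$ in this ball for all $j'>j$. Hence $g_j\,dx$ converges weakly to a probability measure $\mu$, and $\widehat\mu=\widehat g_j$ in the ball. In the same way $g_j'\,dx\to\nu$. With $y_j=N_{j+1}^{-1/2}$ we can also ensure that
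\begin{gather}
\|Rg_j-Rg_{j-1}-g_{j-1}\cdot(Rp_j)(N_j\,\cdot)\|_\infty\le2^{-j},\label{tr1}\\
\|F_\mu(\cdot,y_j)-(Rg_j,g_j)\|_\infty\le1,\label{tr2}
\end{gather}
and likewise for $g'$, $q$, $\nu$. Indeed, \eqref{tr1} holds for large $N_j$, because $(\xi+Nm)/|\xi+Nm|\to m/|m|$ uniformly on compact sets when $m\ne0$. Since $|\widehat\mu|\le1$, the left side of \eqref{tr2} is at most a constant times
\begin{equation*}
\int_{\operatorname{supp}\widehat g_j}\big(1-e^{-y_j|\xi|}\big)\,d\xi+\int_{|\xi|\ge N_{j+1}/2}e^{-y_j|\xi|}\,d\xi,
\end{equation*}
which tends to $0$ as $N_{j+1}\to\infty$.

Finally, if the $N_j$ grow fast enough, then for $\varphi=\varphi_i$ and $\varphi=\chi_i$ we have
\begin{equation}\label{tr3}
\int\varphi\big((N_jx)_j\big)\,d\mu=\int\varphi\prod p_j,\qquad
\int\varphi\big((N_jx)_j\big)\,d\nu=\int\varphi\prod q_j,
\end{equation}
where $j$ runs over the $i$-th block. To see this, replace $\mu$ by the partial product ending with this block. All the nonconstant terms of $(\varphi\prod p_j)((N_jx)_j)$ have frequencies outside the spectrum of $g_J$, and $\int g_J=1$. The same applies to $\nu$.

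Taking $\varphi=\chi_i$ in \eqref{tr3}, we get $\mu\perp\nu$. Taking $\varphi=\varphi_i$ and using the Borel--Cantelli lemma, we see that for $\mu$-a.e. $x$ and all large $i$ we have $|x|\le i$ and $(N_jx)_j\in E_i$. Let $l$ be given by \eqref{block}. From \eqref{tr1} and \eqref{tr2} it follows that
\begin{equation*}
|F_\mu(x,y_{J+l})-g_J(x)Z_l(p)|\le C_i,\qquad|F_\nu(x,y_{J+l})-g'_J(x)Z_l(q)|\le C_i .
\end{equation*}
Hence at the point $(x,y_{J+l})$ we have
\begin{equation*}
\frac{A_i}{2C_i}\le|F_\mu|\le2C_i|Z_l(p)|\le|Z_l(p)|^2,\qquad|F_\nu|\ge\frac{|Z_l(q)|}{2C_i}.
\end{equation*}
So the ratio in \eqref{fail} is at least $A_i/(8C_i^2)$, and \eqref{fail} follows. Since $F_\mu(x,y)$ stays bounded as $y\to0$ for Lebesgue almost every $x$, the measure $\mu$ is singular.
\end{proof}

\begin{remark}\label{R1}
Lemmas \ref{L1}, \ref{L5} and \ref{L6} hold, with the same proofs, if $R$ is replaced throughout by its first component $R_1$ and $F_\sigma$ by $(Q_y^1\sigma,P_y\sigma)$. We only used that the multiplier is homogeneous of degree zero, is continuous away from the origin, and takes $\cos t_1$ to $e_1\sin t_1$.
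\end{remark}

\section{Some properties of stopping cubes}\label{S4}

In this section $T$ is a Calder\'on--Zygmund operator, $\mu$ is a probability measure, $f$ is a Borel function with $|f|\le1$, and $\gamma>1/2$. The constants in the relations $\lesssim$ and $\sim$ depend only on $T$, $n$ and $\gamma$. We use the weak type inequality (see \cite[Ch.~2]{To})
\begin{equation}\label{weak}
|\{T^*\sigma>\lambda\}|\lesssim\|\sigma\|/\lambda,\qquad T^*\sigma=\sup_{y>0}|T_y\sigma|.
\end{equation}
The kernel estimates imply that for $|x-x'|\lesssim y\sim y'$
\begin{equation}\label{loc}
D_y\sigma(x)\sim D_{y'}\sigma(x'),\qquad|T_y\sigma(x)-T_{y'}\sigma(x')|\lesssim D_y\sigma(x).
\end{equation}
Also, $y^nD_y\mu(x)$ increases with $y$ and does not exceed $1$. Denote
\begin{equation*}
X=\{x:\ D_y\mu(x)\to\infty\text{ as }y\to0\}.
\end{equation*}

By a cube we mean a dyadic cube of side at most $1$, translated by a vector $\omega\in[0,1)^n$ to be chosen below. For a cube $Q$ with center $c_Q$ and side $\ell(Q)$ we write
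\begin{equation*}
D(Q)=D_{\ell(Q)}\mu(c_Q),\qquad T_Q\sigma=T_{\ell(Q)}\sigma(c_Q).
\end{equation*}
Clearly $\mu(Q)\lesssim D(Q)|Q|$. Passing to maximal cubes, we get the following estimate. If $E$ is a union of cubes, and $D(Q)\le H$ on each of them for some function $H$, then
\begin{equation}\label{cov}
\mu(E)\lesssim\int_EH(x)\,dx.
\end{equation}

For $k\ge1$ let $\S_k$ be the family of maximal cubes $S$ with $D(S)>2^k$, and let $\Omega_k$ be their union. On $\Omega_k$ the Hardy--Littlewood maximal function of $\mu$ is $\gtrsim2^k$. Thus
\begin{equation}\label{om}
|\Omega_k|\lesssim2^{-k},\qquad X\subset\Omega_{k+1}\subset\Omega_k.
\end{equation}
We say that a cube $Q$ has \emph{rank} $K$ if it lies in a cube of $\S_K$ but in no cube of $\S_{K+1}$. In that case
\begin{equation}\label{rank}
D_y\mu(x)\lesssim2^K,\qquad x\in Q,\quad y\ge\ell(Q).
\end{equation}
The ranks of the cubes shrinking to a point of $X$ tend to infinity.

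Let $f_k$ be equal to the $\mu$-average of $f$ on each $S\in\S_k$ (zero if $\mu(S)=0$), and to $f$ outside $\Omega_k$. Then $(f_k)$ is a martingale with respect to $\mu$, and $|f_k|\le1$. The sides of the cubes of $\S_k$ tend to zero. Therefore
\begin{equation}\label{mart}
f_k\to f\quad\mu\text{-a.e.},\qquad\sum_{k\ge2}a_k^2\le1,\quad\text{where }a_k=\|f_k-f_{k-1}\|_{L^2(\mu)}.
\end{equation}

We now choose $\omega$. For $x\in X$ let $r_m(x)$ be the largest number $2^{-j}$ with $D_{2^{-j}}\mu(x)>C_12^m$, and let $Q_m(x)$ be the cube of side $r_m(x)$ containing $x$. By \eqref{loc} we can fix $C_1>1$ so that $D(Q_m(x))>2^m$. Then $Q_m(x)$ lies in a cube of $\S_m$, and
\begin{equation}\label{rm}
D_y\mu(x)\lesssim2^m,\qquad y\ge r_m(x).
\end{equation}
The number $r_m(x)$ does not depend on $\omega$. So, for a uniformly distributed $\omega$, the inclusion
\begin{equation}\label{deep}
B\big(x,m^{-2}r_m(x)\big)\subset Q_m(x)
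\end{equation}
fails with probability at most $2n/m^2$. By the Borel--Cantelli lemma and Fubini's theorem we can fix $\omega$ such that, for $\mu$-a.e. $x\in X$, \eqref{deep} holds for all large $m$.

Below $K$ is large and
\begin{equation*}
L=L(K)=\big\lceil(2n/\delta+2)\log_2K\big\rceil .
\end{equation*}
We say that a property of a cube $Q$ of rank $K$ holds \emph{eventually} if, for $\mu$-a.e. $x\in X$, it holds for all sufficiently small cubes $Q\ni x$. For this it is enough that $\sum_K\mu(E_K)<\infty$, where $E_K$ is the union of the cubes of rank $K$ that do not have the property.

\begin{lemma}\label{L7}
Eventually $D(Q)\ge2^K/K^2$.
\end{lemma}

\begin{proof}
By \eqref{cov} and \eqref{om} we have $\mu(E_K)\lesssim2^KK^{-2}|\Omega_K|\lesssim K^{-2}$.
\end{proof}

\begin{lemma}\label{L8}
Eventually $|T_Q((f_{K+L}-f_{K-L})\mu)|\le K^\gamma D(Q)$.
\end{lemma}

\begin{proof}
Put $\tau=(f_{K+L}-f_{K-L})\mu$. Then $|\tau|\le2\mu$ and
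\begin{equation*}
\|\tau\|\le b_K=\Big(\sum_{|k-K|\le L}a_k^2\Big)^{1/2}.
\end{equation*}
If the inequality of the lemma fails for $Q$, then by \eqref{loc} we have $T^*\tau\ge K^\gamma D(Q)/2$ on $Q$. Besides, $D(Q)\le2^{K+1}$. So \eqref{cov}, \eqref{om} and \eqref{weak} give
\begin{align*}
\mu(E_K)&\lesssim\int_{\Omega_K}\min\big(K^{-\gamma}T^*\tau,\,2^K\big)\,dx\\
&\lesssim\int_0^{2^K}\min\Big(2^{-K},\frac{b_K}{K^\gamma\lambda}\Big)\,d\lambda\lesssim\frac1{K^2}+\frac{b_K\log K}{K^\gamma},
\end{align*}
where the last integral is split at $\lambda=2^K/K^2$. Each $a_k$ enters $O(\log k)$ of the sums $b_K$, all with $K\sim k$. Hence \eqref{mart} implies $\sum b_K^2/\log K<\infty$. Since $\sum K^{-2\gamma}\log^3K<\infty$, the Cauchy--Schwarz inequality gives $\sum\mu(E_K)<\infty$.
\end{proof}

\begin{lemma}\label{L9}
Eventually $|T_Q((f-f_{K+L})\mu)|\le K^\gamma D(Q)$.
\end{lemma}

\begin{proof}
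The measure $\tau=(f-f_{K+L})\mu$ is carried by $\Omega_{K+L}$. It satisfies $|\tau|\le2\mu$, and $\tau(S)=0$ for each $S\in\S_{K+L}$. Let $Q$ have rank $K$, let $x\in Q$, and put $y=\ell(Q)$. For $S\in\S_{K+L}$ and $r=|x-c_S|+y+\ell(S)$, the relations \eqref{loc} and \eqref{rank} give
\begin{equation*}
2^{K+L}<D(S)\le\Big(\frac r{\ell(S)}\Big)^nD_r\mu(c_S)\lesssim\Big(\frac r{\ell(S)}\Big)^n2^K.
\end{equation*}
As $L$ is large, this means
\begin{equation}\label{far}
|x-c_S|+y\gtrsim2^{L/n}\ell(S).
\end{equation}

Let $k_y(x,t)=k(x,t)\chi(|x-t|/y)$, where $\chi$ is a fixed Lipschitz function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The integral $\int k_y(x,t)\,d\tau(t)$ differs from $T_Q\tau$ by $O(D(Q))$. By \eqref{far},
\begin{equation*}
|k_y(x,t)-k_y(x,c_S)|\lesssim\frac{\ell(S)^\delta}{(|x-c_S|+y)^{n+\delta}},\qquad t\in S.
\end{equation*}
Using $\tau(S)=0$ and \eqref{far} once more, we get $|T_Q\tau|\lesssim D(Q)+H(x)$, where
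\begin{equation*}
H(x)=\sum_{S\in\S_{K+L}}\frac{\ell(S)^\delta\mu(S)}{\big(|x-c_S|+2^{L/n}\ell(S)\big)^{n+\delta}}.
\end{equation*}
If the inequality of the lemma fails for $Q$, then $D(Q)\le H$ on $Q$. So by \eqref{cov},
\begin{equation*}
\mu(E_K)\lesssim\int H\,dx\lesssim2^{-L\delta/n}\le K^{-2}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{L10}
Let $c(Q)$ be the constant value of $f_{K-L}$ on a cube $Q$ of rank $K$. Eventually $|T_Q((f_{K-L}-c(Q))\mu)|\lesssim D(Q)$.
\end{lemma}

\begin{proof}
First we show that for $\mu$-a.e. $x\in X$ and all large $m$
\begin{equation}\label{past}
|T_{r_m(x)}(f_m\mu)(x)|+|T_{r_m(x)}\mu(x)|\le m^22^m.
\end{equation}
If \eqref{past} fails and $m$ is large, then \eqref{loc} and \eqref{rm} imply
\begin{equation*}
T^*(f_m\mu)+T^*\mu>m^22^{m-1}\quad\text{on }Q_m(x).
\end{equation*}
Also $D(Q_m(x))\lesssim2^m$. By \eqref{cov} and \eqref{weak}, the set of such $x$ has $\mu$-measure $\lesssim m^{-2}$. This proves the claim.

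Now let $Q\ni x$ be a small cube of rank $K$. Put $m=K-L$, $r=r_m(x)$ and $\tau=(f_m-c(Q))\mu$. By Lemma \ref{L7} and the choice of $L$,
\begin{equation*}
D(Q)\ge K^{2n}2^m.
\end{equation*}
In view of \eqref{rm}, this implies $\ell(Q)<r$. We have $|\tau|\le2\mu$, and by \eqref{deep} the measure $\tau$ vanishes on $B(x,m^{-2}r)$. Hence
\begin{equation*}
|T_{\ell(Q)}\tau(x)-T_r\tau(x)|\lesssim(m^{-2}r)^{-n}\mu\{t:|t-x|\le r\}\lesssim m^{2n}2^m.
\end{equation*}
Together with \eqref{past} and \eqref{loc}, this gives $|T_Q\tau|\lesssim D(Q)+m^{2n}2^m\lesssim D(Q)$.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemmas \ref{L3} and \ref{L6} give the first statement. For large $n$ we use Lemma \ref{L4} instead of Lemma \ref{L3}. Since $1/(1+s)>1-s$, condition \eqref{gam} then allows $\gamma=1/2-C/\log n$. Increasing $C$ covers the remaining $n$.
\end{proof}

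In the next two proofs we use the Besicovitch differentiation theorem, which gives $\sup_r|\nu|(B(x,r))/\mu(B(x,r))<\infty$ for $\mu$-a.e. $x$. The kernel of $D_y$ is radial and decreasing, and so
\begin{equation}\label{bes}
D_y\nu(x)\le C(x)D_y\mu(x),\quad y>0,\quad\text{for $\mu$-a.e. }x.
\end{equation}
We also use the standard comparison of kernels
\begin{equation}\label{comp}
|Q^j_y\sigma(x)-(R_j)_y\sigma(x)|\lesssim P_y|\sigma|(x)\sim D_y\sigma(x)\qquad(\delta=1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
First suppose that $\nu=f\mu$ with $|f|\le1$. We may assume that $\mu$ is a probability measure. Given $x\in X$ and a small $y$, take the cube $Q\ni x$ with $y\le\ell(Q)<2y$. Let $K$ be its rank, and write
\begin{equation*}
f-f_{K-L}(x)=(f-f_{K+L})+(f_{K+L}-f_{K-L})+\big(f_{K-L}-c(Q)\big).
\end{equation*}
Lemmas \ref{L8}--\ref{L10} and \eqref{loc} show that, for $\mu$-a.e. $x\in X$ and all small $y$,
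\begin{equation*}
|T_y\nu(x)-f(x)T_y\mu(x)|\le|f_{K-L}(x)-f(x)|\,|T_y\mu(x)|+CK^\gamma D_y\mu(x).
\end{equation*}
By \eqref{mart} the first term is $o(|T_y\mu(x)|)$. By Lemma \ref{L7} we have $K\lesssim\log D_y\mu(x)$. Since $\mu_s$ is carried by $X$, applying this estimate with a smaller exponent $\gamma'\in(1/2,\gamma)$ gives \eqref{main}.

In the general case we may suppose by linearity that $\nu\ge0$. Put $\sigma=\mu+\nu$ and $h=d\nu/d\sigma$. Then $0\le h\le1$, and $\mu$-a.e. we have $h<1$ and $f=h/(1-h)$. With $\Delta_y=T_y\nu-fT_y\mu$ it follows that
\begin{equation*}
T_y\nu-hT_y\sigma=(1-h)\Delta_y,\qquad|T_y\sigma|\le(1+f)|T_y\mu|+|\Delta_y|.
\end{equation*}
Apply the first case to $\sigma$ and $h$. Using $\mu_s\le\sigma_s$ and \eqref{bes}, at $\mu_s$-a.e. point we obtain
\begin{equation*}
|\Delta_y|=o\big(|\Delta_y|+|T_y\mu|+D_y\mu\cdot\log^\gamma D_y\mu\big).
\end{equation*}
Absorbing the term $|\Delta_y|$ on the right, we get \eqref{main}.

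It remains to prove sharpness. Let $n\ge2$, $T=R_1$ and $0<\gamma<1/2$, and choose $s>0$ satisfying \eqref{gam}. The density $\rho=1+\frac12\cos t_2$ has $R_1\rho=0$, and $\int\rho^{-s}>1$ by Jensen's inequality. So $(0,\rho)$ is an $s$-descent for $R_1$. By Remark \ref{R1} there are mutually singular measures $\mu=\mu_s$ and $\nu$ for which \eqref{fail} holds with $(Q^1_y\sigma,P_y\sigma)$ in place of $F_\sigma$. Here $f=0$. By \eqref{bes} and \eqref{comp}, relation \eqref{main} fails at $\mu$-a.e. point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\gamma>1/2$. Apply Theorem \ref{T2} to each $R_j$, and use \eqref{bes} and \eqref{comp}. At $\mu_s$-a.e. point we get
\begin{equation*}
|F_\nu-fF_\mu|=o\big(|F_\mu|+P_y\mu\cdot\log^\gamma P_y\mu\big).
\end{equation*}
Since $|F_\mu|\ge P_y\mu\to\infty$, this implies \eqref{log}. Thus $\gamma(n)\le1/2$. The lower bounds follow from Theorem \ref{T1}.
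\end{proof}

\end{document}
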